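# Multiplexed Bifurcation Readout of Arbitrarily Many Transmon Qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Four transmons have been read through one line with Josephson bifurcation amplifiers, but how far this method can be scaled has remained open. We prove, in the full quantum master equation of the nonlinear resonators, that any pulse that latches an isolated cell can also read $N$ cells. Unless it relaxes during a fixed sampling time, each qubit is misread with a probability exponentially small in the photon number, whatever the other qubits do. A photon number of order $\ln N$ is enough, and no parametric amplifier is needed. For resonators attached directly to the line, a spacing of order $\ln N$ linewidths suffices. With one filter per cell and tones at the zeros of a Hermite polynomial, a fixed spacing suffices, so that the number of qubits grows linearly with the bandwidth.

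---

Quantum error correction calls for many more measured qubits than a refrigerator has output lines. The usual remedy is to give each qubit a linear resonator and to multiplex these resonators in frequency [1]. Five transmons were read in this way with individual Purcell filters [2], and four were read in 56 ns with a mean fidelity of 99.77% [3]. These fast schemes rely on a shared parametric amplifier, whose bandwidth, saturation and intermodulation products restrict the number and placement of the tones [4].

A Josephson bifurcation amplifier (JBA) avoids that amplifier by storing the result in one of two latched oscillation states [5,6]. Schmitt *et al.* [7] multiplexed four JBAs, measured a crosstalk of 0.2% at a spacing of 60 MHz, and suggested that ten qubits could be read. They left open how close and how numerous the JBAs can be. Single bifurcating detectors have since been improved [8,9]. Two Kerr parametric oscillators have also been read on one line, in a study where a weak detuned tone shortened the lifetime of a latched state tenfold [10]. Switching exponents are known for one oscillator and for special solvable many-mode models [11–13]. We know of no readout error bound that covers a growing number of JBAs.

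In this work we prove such a bound. The difficulty is that every JBA is driven by all $N$ tones and by the state-dependent fields of all the other JBAs, while quantum fluctuations can make any of them switch. The proofs are given in the Supplemental Information (SI).

The circuit has $N$ cells. Cell $j$ contains a transmon in level $s_j$, a JBA mode $\hat a_j$, and possibly a filter mode. We collect its modes in a vector $\hat z_j$, with $\hat a_j=u^T\hat z_j$. The frequency unit is the JBA linewidth $\kappa$, and the Kerr constant is $K=-1/n$, so that $n$ sets the scale of the photon number at bifurcation. The fields start in vacuum and obey

$$\dot\rho=\mathcal L\rho=-i\big[\hat z^\dagger H\hat z+H_{\rm nl}+i\sqrt n\,(EL^\dagger-E^*L),\rho\big]+\mathcal D[L]\rho+\sum_{L'}\mathcal D[L']\rho, \tag{1}$$

$$H_{\rm nl}=\sum_j\Big(\chi_{s_j}\hat a_j^\dagger\hat a_j+\tfrac K2\hat a_j^{\dagger2}\hat a_j^2\Big),\qquad E(t)=f(t)\sum_je^{-i\nu_jt}.$$

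Here $\mathcal D$ is the Lindblad dissipator, and $L=V^T\hat z=\sum_jv^T\hat z_j$, with $v$ real, couples the cells to the monitored port. The $L'$ describe the other linear losses, with $\sum L'^\dagger L'=\hat z^\dagger\Lambda\hat z$. The envelope $f$ and its first two derivatives are bounded and continuous, and $f(0)=\dot f(0)=0$. With amplitudes in units of $\sqrt n$, the classical drift is

$$\dot z_j=\sum_kM_{jk}z_k+vE+uP_{s_j}(a_j),\qquad P_s(a)=i(|a|^2-\chi_s)a, \tag{2}$$

where $M=-iH-\frac12(VV^T+\Lambda)$. We consider two layouts.

- *Direct cells*, as in [7]. Here $z_j=a_j$, $u=1$, and $M_{jj}=A_0-i\nu_j$ with $A_0=-\frac12-i\Delta$. The other entries need only satisfy $|M_{jk}|\le1$. This covers resonators tapped at arbitrary positions along a line [14], once the propagation phases are absorbed into the $a_j$.
- *Filtered cells*, joined at a common node as in [3]. Here $z_j=(p_j,a_j)^T$, $u=(0,1)^T$, $v=(\sqrt{\kappa_p},0)^T$, and

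$$M_{jk}=(A-i\nu_j)\delta_{jk}-\tfrac12vv^T,\qquad A=-\begin{pmatrix}i\Delta_p&iJ\\ iJ&i\Delta+\gamma_a/2\end{pmatrix},$$

with $J\neq0$ and an internal loss $\gamma_a>0$. We set $A_0=A-\frac12vv^T$.

The qubits relax at rates that do not depend on the fields. Since the Hamiltonian is diagonal in their levels, the output statistics are a mixture over classical *histories* $s_j(t)$. This holds for any initial state of the register, entangled or not.

The output is measured by heterodyne detection through a linear amplifier that adds $N_A$ noise quanta. Subtracting the known incident field leaves a record $dY$ of mean $n^{-1/2}\langle L\rangle dt$, from which we form

$$Z_j=\int w(t)e^{i\nu_jt}\,dY,\qquad w(t)=\frac1{T_m}\,w_0\Big(\frac{t-t_s}{T_m}\Big).$$

The window $w_0\ge0$ is smooth, is supported in $[0,1]$, and has unit area. The pulse thus samples the qubit for a time $t_s$ and holds the result for a time $T_m$. We write $T=t_s+T_m$.

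Our only dynamical assumption concerns one isolated cell without noise,

$$\dot\alpha=\mathcal F_s(\alpha,t)=A_0\alpha+vf+uP_s(u^T\alpha),\qquad\alpha(0)=0. \tag{3}$$

Call a history *good* if the qubit starts in $|0\rangle$ or $|1\rangle$ and does not relax before $t_s$. It may relax at any later time. We say that the cell *latches* if there are positive constants $C_1,\gamma,\mu$ and $T_0\ge\max(1,t_s)$, and a straight separatrix in the complex plane, such that every good history satisfies the following.

- **(H1)** The propagator of Eq. (3), linearized about $\alpha$, obeys $\|\Phi(t,t')\|\le C_1e^{-\gamma(t-t')}$ for $t\ge t'\ge0$.
- **(H2)** For $T_m\ge T_0$, the point $\bar Z=\int w\,v^T\alpha\,dt$ lies at a distance of at least $\mu$ from the separatrix, on the side given by the initial qubit state.

These conditions express ordinary sample-and-hold operation. The SI shows that they can be met in both layouts.

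We turn to simultaneous readout. Let $\nu_{jk}=\nu_j-\nu_k$, and define the crowding of the frequency plan by

$$\eta=\max_j\sum_{k\ne j}\frac1{|\nu_{jk}|}\quad\text{(direct)},\qquad \eta=\max_{j\ne k}\frac1{|\nu_{jk}|}+\max_j\Big|\sum_{k\ne j}\frac1{\nu_{jk}}\Big|\quad\text{(filtered)}. \tag{4}$$

**Theorem.** *Suppose that the isolated cell latches. There are positive constants $\eta_*,n_*,C,c$, depending only on that cell, its pulse and $w_0$, such that the following holds for every $N$ whenever $\eta\le\eta_*$, $n\ge n_*$ and $T_m\ge T_0$. If qubit $j$ has a good history, then for arbitrary histories of the other qubits it is misread with probability at most*

$$\epsilon=CNT\,e^{-cn}+e^{-cnT_m/N_A}. \tag{5}$$

*The decision compares $Z_j-o_j$ with the separatrix of the isolated cell, where the offset $o_j$ is independent of all qubit states.*

The total error per qubit is therefore at most $t_s/T_1+\epsilon$, and so is the crosstalk as defined in [7]. The sampling time $t_s$ depends neither on $N$ nor on $N_A$. A noisy amplifier is compensated by a longer hold, with no further relaxation error.

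Errors also remain local. Except with probability $N\epsilon$, the only qubits that can be misread are those that relaxed before $t_s$. Finally, the plan need not avoid the mixing resonances $\nu_k+\nu_l-\nu_m=\nu_j$.

The number of qubits that fit in a band of width $B$ follows from Eq. (4).

**Corollary.** *Take $T_m=\max(T_0,N_A)$. For any target $0<\epsilon<1/2$, a photon scale $n=O[\ln(NT/\epsilon)]$ suffices to read $N$ qubits in a band of width*

$$B\le\frac{2\kappa}{\eta_*}N(1+\ln N)\quad\text{(direct)},\qquad B\le\frac{2(1+\pi)\kappa}{\pi\eta_*}(2N+1)\quad\text{(filtered)}.$$

*Proof.* The value of $n$ follows from Eq. (5). For direct cells, an even spacing $\Omega$ gives $\eta\le2(1+\ln N)/\Omega$.

For filtered cells, let $x_j$ be the zeros of the Hermite polynomial $H_N$, and choose

$$\nu_j=\frac\Omega\pi\sqrt{2N+1}\;x_j. \tag{6}$$

The function $y=e^{-x^2/2}H_N$ solves $y''+(2N+1-x^2)y=0$. Hence $|x_j|<\sqrt{2N+1}$, and by Sturm comparison the zeros are at least $\pi/\sqrt{2N+1}$ apart [15]. The tones are thus at least $\Omega$ apart and span less than $2(2N+1)\Omega/\pi$.

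Hermite's equation, evaluated at a zero, gives the Stieltjes relation $\sum_{k\ne j}(x_j-x_k)^{-1}=x_j$. Therefore $|\sum_{k\ne j}\nu_{jk}^{-1}|<\pi/\Omega$, and $\eta\le(1+\pi)/\Omega$. In each layout, choose $\Omega$ so that the bound on $\eta$ equals $\eta_*$. ∎

The signed sum in Eq. (4) is the reactive load that the other filters place on cell $j$, a familiar concern in multiplexer design [16]. At the edge of an even comb it grows as $\ln N/\Omega$, whereas the plan (6) keeps it bounded. This plan also tolerates errors. Moving every cell and its tone by up to $\Omega/4$ keeps the spacing above $\Omega/2$, and changes the sum by at most $\sum_{k\ne j}\Omega/\nu_{jk}^2\le\pi^2/(3\Omega)$.

Linear growth is close to the best possible. A field confined to $m\simeq BT/2\pi$ modes, with $\bar n$ photons per mode, carries at most $m\log_2[e(1+\bar n)]$ bits [17]. Any scheme that reads $N$ qubits in a fixed time with $O(\ln N)$ photons each therefore needs $B\gtrsim N/\ln\ln N$.

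These results are theoretical. We have not evaluated $\eta_*$ and $n_*$ for a particular device, so the theorem settles the scaling but does not certify a spacing in MHz. Equation (1) uses the usual rotating-wave, Markov and dispersive approximations, with cells that are identical up to a frequency shift. It requires $B$ to be small compared with the carrier frequency, and it omits drive-induced transitions of the transmon.

In conclusion, interactions between JBAs set no ceiling on the size of a multiplexed register in this model. Once the crowding is below a threshold that does not depend on $N$, the errors they cause fall exponentially with the photon number. With filtered cells, each additional qubit costs only a fixed amount of bandwidth.

---

# Supplemental Information

We fix the qubit $j$ and all the histories, and write $h=1/n\le1$. The trajectory $\alpha(t)$ solves Eq. (3) for the history of qubit $j$. In both layouts $A_0+A_0^\dagger\le-\gamma_0$ for some $\gamma_0>0$, and $\mathrm{Re}[a^*P_s(a)]=0$, so $\alpha$ is bounded. Since $T\le2T_m$, the functions $w,\dot w,\ddot w$ are $O(1/T)$.

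Constants $C,c$, and those implied by $O(\cdot)$, never depend on $N$, $n$, $T$, the frequency plan or the histories.

## I. Phase-space equation

We first take $N_A=0$. Let $Z$ be the running value of $Z_j$, and let $g=we^{i\nu_jt}$. The state of the fields, resolved according to $Z$, obeys the heterodyne equation [18]

$$\partial_t\rho=\mathcal L\rho-\sqrt h\,\big(g\,\partial_ZL\rho+g^*\partial_{Z^*}\rho L^\dagger\big)+h|g|^2\partial_Z\partial_{Z^*}\rho .$$

Its Husimi function $Q(z,Z)\propto\langle\sqrt n z|\rho(Z)|\sqrt n z\rangle$ is a probability distribution whose marginal in $Z$ is the measured one. From now on, brackets and probabilities refer to $Q$.

Apply the rules $\hat z\rho\to\sqrt n(z+h\partial_{z^*})Q$ and $\hat z^\dagger\rho\to\sqrt n z^*Q$, together with their conjugates, and integrate by parts. For any test function $\Psi(t,z,Z)$ that is smooth in $(z,Z)$ and constant outside a compact set, this gives exactly $d\langle\Psi\rangle/dt=\langle\mathcal G\Psi\rangle$, with

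$$\mathcal G=\partial_t+\big(b^T\partial_z+gV^Tz\,\partial_Z+{\rm c.c.}\big)+h\Big[DD^*+\partial_z^T\Lambda\,\partial_{z^*}-\frac i2\sum_k\big(a_k^2\partial_{a_k}^2-{\rm c.c.}\big)\Big]. \tag{S1}$$

Here $D=V^T\partial_z-g\partial_Z$, and $b$ is the drift (2) with $P_s(a)$ replaced by $P_s(a)-2iha$.

The Kerr term can make the second-order part of $\mathcal G$ indefinite [19], so we do not assume an underlying random process. We use only $Q\ge0$, which turns pointwise bounds on $\mathcal G\Psi$ into bounds on averages.

Define the symmetric bilinear form $\Gamma$ on real functions by $\mathcal G\phi(U)=\phi'\mathcal GU+\phi''\,\Gamma(U,U)$, and set

$$\|U\|^2=|DU|^2+(\partial_zU)^T\Lambda(\partial_zU)^*+\sum_k|\partial_{a_k}U|^2 .$$

Wherever all the $|a_k|$ are $O(1)$, Eq. (S1) and the Cauchy–Schwarz inequality give

$$|\Gamma(U,U')|\le Ch\,\|U\|\,\|U'\|. \tag{S2}$$

## II. Separation of the cells

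**Lemma 1.** *For small enough $\eta$, there are functions $X_1,\dots,X_N$ of $(t,z)$ and $\zeta$ of $(t,z,Z)$, affine in $(z,Z)$, with the following properties.*

*(a) The map $z\mapsto X$ is invertible. At $t=0$, each $X_k$ is linear in $z$ with coefficients of Euclidean norm $O(1)$, and $\zeta=Z$. At $t=T$, $\zeta=Z-o_j-\bar Z$, with $o_j$ independent of the histories.*

*(b) $\|X_k\|=O(1)$ for each component, and $\|\zeta\|=O(1/T)$.*

*(c) Wherever $\max_k|X_k|\le2R$, and with constants depending on $R$, all the $a_k$ are $O(1)$ and*

$$\mathcal GX_k=\mathcal F_{s_k}(X_k,t)+O(\eta+h),\qquad \mathcal G\zeta=O\big[(|X_j-\alpha|+\eta+h)/T\big].$$

*Proof.* Write $\tilde a_k=e^{i\nu_kt}a_k$ and $\tilde P_k=P_{s_k}(\tilde a_k)-2ih\tilde a_k$. In both layouts we construct a matrix $S$ with $S_{kk}=1$ and

$$\sum_lS_{kl}M_{lm}=(A_k-i\nu_k)S_{km}. \tag{S3}$$

We put $v_k=\sum_lS_{kl}v$.

**Direct cells.** Equation (S3) is equivalent to

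$$A_k=A_0+\sum_{l\ne k}S_{kl}M_{lk},\qquad S_{km}=\frac{\sum_{l\ne m}S_{kl}M_{lm}}{A_k-A_0-i\nu_{km}}\quad(m\ne k).$$

Let $\eta\le1/8$. On the ball $\sum_{m\ne k}|S_{km}|\le1$, the last expression has modulus at most $2/(|\nu_{km}|-1)\le4/|\nu_{km}|$. It therefore maps the ball continuously into itself, and Brouwer's theorem gives a solution.

The absolute row and column sums of $S-1$ are at most $4\eta$, so those of $S^{-1}-1$ are $O(\eta)$. Consequently $A_k=A_0+O(\eta)$, and both $v_k$ and $r_k=v\sum_l(S^{-1})_{lk}$ equal $v+O(\eta)$. Define

$$X_k=e^{i\nu_kt}(Sz)_k-d_k,\qquad d_k=v_kf\sum_{l\ne k}\frac{e^{i\nu_{kl}t}}{i\nu_{kl}}=O(\eta).$$

In the region of (c), inversion gives $\tilde a_k=X_k+O(\eta)$. Moreover,

$$\mathcal GX_k=A_k(X_k+d_k)+v_ke^{i\nu_kt}E-\dot d_k+\sum_le^{i\nu_{kl}t}S_{kl}\tilde P_l .$$

Since $\dot d_k=v_k(e^{i\nu_kt}E-f)+O(\eta)$, this is the first estimate in (c).

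Next, $\mathcal GZ=w\sum_kr_ke^{i\nu_{jk}t}(X_k+d_k)$. Let $o_j(t)$ be the integral from $0$ to $t$ of the terms containing $d_k$, let $o_j=o_j(T)$, and define

$$\zeta=Z-o_j(t)-\int_0^twv\alpha\,dt'-w\sum_{k\ne j}\frac{r_ke^{i\nu_{jk}t}}{i\nu_{jk}}X_k .$$

Then

$$\mathcal G\zeta=w(r_jX_j-v\alpha)-\sum_{k\ne j}\frac{r_ke^{i\nu_{jk}t}}{i\nu_{jk}}\big(\dot wX_k+w\,\mathcal GX_k\big),$$

which gives the second estimate.

The $z$-gradients of $X_k$ and $\zeta$ have $\ell^1$ norms $O(1)$ and $O(1/T)$. Also $|\Lambda_{kl}|\le1$, because $\Lambda\ge0$ and $\Lambda_{kk}\le1$. This proves (b). Property (a) follows from $f(0)=0$ and $w(0)=w(T)=0$.

**Filtered cells.** The $S_{km}$ are now $2\times2$ blocks, and Eq. (S3) reads

$$A_k=A-\tfrac12v_kv^T,\qquad i\nu_{km}S_{km}-A_kS_{km}+S_{km}A=\tfrac12v_kv^T\quad(m\ne k).$$

Treat $v_k$ as an unknown in the ball $|v_k-v|\le1$. For small $\eta$, a Neumann series solves the second equation, continuously in $v_k$:

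$$S_{km}=\frac{v_kv^T}{2i\nu_{km}}+O(\nu_{km}^{-2}). \tag{S4}$$

The tones are at least $1/\eta$ apart, so $\sum_{m\ne k}\nu_{km}^{-2}\le\pi^2\eta^2/3$. The definition of $v_k$ becomes

$$v_k=v+\frac{|v|^2}{2i}\,v_k\sum_{m\ne k}\frac1{\nu_{km}}+O(\eta^2).$$

By Eq. (4), the right side is $v+O(\eta)$. Brouwer's theorem gives a solution, with $A_k=A_0+O(\eta)$.

To invert $S$, note that $M^T=M$. The block $Y=(SS^T)_{kl}$ thus satisfies $(A_k-i\nu_k)Y=Y(A_l^T-i\nu_l)$. For $k\ne l$ the two spectra are disjoint, so $Y=0$. The diagonal blocks are $G_k=1+O(\eta^2)$. Hence $(S^{-1})_{kl}=S_{lk}^TG_l^{-1}$.

The filter enters through the identity $v^Tu=0$, which removes the leading term of Eq. (S4) from $S_{kl}u$. We obtain

$$\sum_{l\ne k}|S_{kl}u|=O(\eta^2),\qquad\sum_l\big|u^T(S^{-1})_{kl}-\delta_{kl}u^T\big|=O(\eta^2). \tag{S5}$$

We next replace the $N$ tones exactly by local forces, using an inversion familiar from flatness-based control [20]. Define $x^0=(x^0_1,x^0_2)^T$ and $q$ by

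$$x_1^0=\frac{2f}{\sqrt{\kappa_p}},\qquad x_2^0=\frac{\dot x_1^0-A_{11}x_1^0}{A_{12}},\qquad q=u^T(Ax^0-\dot x^0).$$

These functions are bounded, with $x^0(0)=0$, $v^Tx^0=2f$ and $\dot x^0=Ax^0-uq$. For $y_k=z_k-e^{-i\nu_kt}x^0$, the line drive cancels:

$$\mathcal Gy_k=(My)_k+u\,e^{-i\nu_kt}(q+\tilde P_k).$$

Set $X_k=x^0+e^{i\nu_kt}(Sy)_k$. In the region of (c), Eq. (S5) gives $\tilde a_k=u^TX_k+O(\eta)$. Moreover,

$$\mathcal GX_k=\dot x^0+A_k(X_k-x^0)+\sum_le^{i\nu_{kl}t}S_{kl}u\,(q+\tilde P_l).$$

Using Eq. (S5) again, together with $\dot x^0=A_0x^0+vf-uq$, we obtain the first estimate in (c).

For the record, introduce the row vector $\ell=(\ell_1,\ell_2)$ with

$$\ell_1=\frac{2w}{\sqrt{\kappa_p}},\qquad\ell_2=-\frac{\dot\ell_1+A_{11}\ell_1}{A_{21}}.$$

Then $\ell v=2w$ and $\dot\ell+\ell A=\beta u^T$ for a scalar $\beta(t)$. Both $\ell$ and $\beta$ are $O(1/T)$, and $\ell$ vanishes at $t=0$ and $t=T$. Define

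$$\zeta=Z-o_j(t)-\int_0^twv^T\alpha\,dt'+\ell\,(e^{i\nu_jt}z_j-\alpha),\qquad o_j(t)=2\int_0^tw\,(e^{i\nu_jt'}E-f)\,dt'.$$

Because $\ell v=2w$, all terms containing $V^Tz$, $v^T\alpha$, $E$ and $f$ cancel in $\mathcal G\zeta$. What remains is

$$\mathcal G\zeta=\beta\,(\tilde a_j-u^T\alpha)+\ell_2\big[\tilde P_j-P_{s_j}(u^T\alpha)\big],$$

which gives the second estimate.

Finally, $\Lambda$ is diagonal and bounded, $\sum_l|S_{kl}|^2=O(1)$, $|DX_k|=|v_k|$ and $|D\zeta|=w$. These facts prove (b) and complete (a). ∎

## III. Confinement of the fluctuations

The next lemma adapts the exponential Lyapunov method for diffusions [21] to the indefinite generator (S1).

**Lemma 2.** *Let $U_1,\dots,U_m\ge0$ be smooth in $(z,Z)$ and locally Lipschitz in $t$, and let the set $\{0\le t\le T,\ \max_iU_i\le2\}$ be compact. Suppose that on this set*

$$\mathcal GU_i\le\rho_i\big(\tfrac14-U_i\big),\qquad|\Gamma(U_i,U_k)|\le C_0h\sqrt{\rho_i\rho_kU_iU_k}, \tag{S6}$$

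*with rates $0<\rho_i\le C_0$. If $\lambda=1/(6C_0h)\ge1$, then*

$$\Pr\big[\max_iU_i(T)\ge1\big]\le2\Pr\big[\max_iU_i(0)>\tfrac12\big]+Cm(1+\lambda T)e^{-\lambda/2},$$

*where $C$ depends only on $C_0$.*

*Proof.* Put $\theta_i=e^{\lambda(U_i-1)}$ and $\Sigma=\sum_i\theta_i$. Fix a smooth nonincreasing cutoff $\vartheta$ that equals 1 on $[0,\frac12]$ and 0 on $[1,\infty)$. Let $\Psi=\phi(\Sigma)$, where

$$\phi(0)=0,\qquad\phi'(\Sigma)=(1+\Sigma)^{-2}\,\vartheta(\Sigma e^{-\lambda}).$$

Then $\Psi$ is constant where $\max_iU_i\ge2$, so it is an admissible test function. Elsewhere,

$$\mathcal G\Psi=\lambda\phi'\sum_i\theta_i\big[\mathcal GU_i+\lambda\Gamma(U_i,U_i)\big]+\phi''\,\Gamma(\Sigma,\Sigma).$$

We have $|\phi''|\le2\phi'/\Sigma+Ce^{-\lambda}(1+\Sigma)^{-2}$. By Eq. (S6) and Cauchy–Schwarz,

$$|\Gamma(\Sigma,\Sigma)|\le C_0h\lambda^2\,\Sigma\sum_i\theta_i\rho_iU_i .$$

Since $3C_0h\lambda=\frac12$, it follows that

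$$\mathcal G\Psi\le\lambda\phi'\sum_i\theta_i\rho_i\big(\tfrac14-\tfrac12U_i\big)+C\lambda e^{-\lambda}.$$

A term of the sum is positive only if $U_i<\frac12$, and then $\theta_i<e^{-\lambda/2}$. Thus $\mathcal G\Psi\le Cm\lambda e^{-\lambda/2}$ everywhere. Averaging over $Q\ge0$ gives

$$\langle\Psi\rangle_T\le\langle\Psi\rangle_0+Cm\lambda Te^{-\lambda/2}.$$

To conclude, use $\Psi\le\min(1,\Sigma)$ at $t=0$. At $t=T$, use $\Psi\ge\frac12$ wherever $\max_iU_i\ge1$. ∎

## IV. Error of simultaneous readout

We now prove the theorem by applying Lemma 2 to $N+2$ functions. The first $N$ keep every cell bounded, whatever its qubit does. The last two keep cell $j$ and its record close to those of the isolated cell. We choose a radius $R$, then a small $\delta$, and finally $\eta_*$ and $n_*$. All estimates are made on the set where the $N+2$ functions are at most 2.

**Amplitudes of all cells.** Let $U_k=|X_k|^2/R^2$. For given $R$ and small enough $\eta$ and $h$, Lemma 1 and Eq. (S2) give

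$$\mathcal G|X_k|^2\le-\gamma_0|X_k|^2+2|X_k|\big(|v|\sup|f|+1\big)+1\le-\tfrac12\gamma_0|X_k|^2+C_2 .$$

Here $C_2=1+2(|v|\sup|f|+1)^2/\gamma_0$ is independent of $R$. Choosing $R^2=8C_2/\gamma_0$ gives the drift condition in Eq. (S6), with $\rho_k=\gamma_0/2$.

**Trajectory of cell $j$.** Regard $\xi=X_j-\alpha$ as a real vector, and let $\mathcal J(t)$ be the Jacobian of $\mathcal F_{s_j}$ along $\alpha$. Define

$$W(t)=\int_t^\infty\Phi(\tau,t)^T\Phi(\tau,t)\,d\tau .$$

By (H1) and the boundedness of $\mathcal J$, we have $c\le W\le C$ and $\dot W+\mathcal J^TW+W\mathcal J=-1$.

Let $U'=\xi^TW\xi/\delta$, so that $|\xi|^2\le C\delta$ on the set considered. Lemma 1 gives $\mathcal G\xi=\mathcal J\xi+O(|\xi|^2+\eta+h)$. For small $\delta$,

$$\delta\,\mathcal GU'\le-|\xi|^2+C|\xi|\big(|\xi|^2+\eta+h\big)+Ch\le-\tfrac12|\xi|^2+C(\eta^2+h).$$

The drift condition therefore holds with a constant rate $\rho'$, once $(\eta^2+h)/\delta$ is small enough.

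**Record of cell $j$.** Let $U''=e^{-t/T}|\zeta|^2/\delta'$, with $\delta'=\mu^2/12$. Lemma 1 gives

$$\delta'\,\mathcal GU''\le\frac{e^{-t/T}}T\Big[-|\zeta|^2+C|\zeta|\big(|\xi|+\eta+h\big)+Ch\Big]\le\frac1T\Big[-\tfrac12\delta'U''+C(\delta+\eta^2+h)\Big].$$

For small $\delta$, $\eta$ and $h$, the drift condition holds with $\rho''=1/(2T)$.

**Conclusion.** Lemma 1(b) gives

$$\|U_k\|\le C\sqrt{U_k},\qquad\|U'\|\le C\sqrt{U'},\qquad\|U''\|\le C\sqrt{U''}/T .$$

With Eq. (S2) and $T\ge1$, these imply the second condition in Eq. (S6). Compactness holds because $(z,Z)\mapsto(X,\zeta)$ is invertible.

At $t=0$ we have $\zeta=0$ and $\alpha=0$. The vacuum Husimi function makes each $X_k$ a centered Gaussian of variance $O(h)$. The initial probability in Lemma 2 is thus at most $CNe^{-cn}$.

It follows that $U''(T)<1$ except with probability $CNTe^{-cn}$. In that case,

$$|Z_j-o_j-\bar Z|<\mu/2 .$$

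The amplifier adds to $Z_j$ a complex Gaussian of variance $hN_A\int w^2dt\le ChN_A/T_m$. Its modulus reaches $\mu/2$ with probability at most $e^{-cnT_m/N_A}$. Outside these two events, (H2) places $Z_j-o_j$ on the correct side of the separatrix. This proves Eq. (5). ∎

## V. Existence of latching cells

For a direct cell at constant real $f$, a stationary intensity $I=|\alpha|^2$ satisfies

$$v^2f^2=I\big[(\Delta_s-I)^2+\tfrac14\big],\qquad\Delta_s=\Delta+\chi_s .$$

The Jacobian has trace $-1$, and its determinant is the derivative of the right side with respect to $I$. For $\Delta_s>\sqrt3/2$, exponentially stable low and high branches therefore coexist in an interval $f_-(\Delta_s)<f<f_+(\Delta_s)$. The threshold $f_+$ increases strictly with $\Delta_s$, because it is reached at $I<\Delta_s$.

Take $\Delta>\sqrt3/2$, $\chi_0=0$, and a hold level $f_h$ inside the bistable interval. Choose $\chi_1<0$ small enough that, by continuity, the following hold at $f_h$:

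- The cell is bistable for both qubit states.
- The high state for $|1\rangle$ lies in the basin of the high state for $|0\rangle$.
- One straight line separates both high states from the low state for $|0\rangle$.

Raise $f$ slowly to a level between $f_+(\Delta_1)$ and $f_+(\Delta_0)$, wait, and then lower it slowly to $f_h$. A trajectory follows a uniformly exponentially stable branch when the parameter varies slowly enough [22]. For $|0\rangle$, the cell thus stays on the low branch.

For $|1\rangle$, the high state is the only fixed point on the plateau. The flow is planar and bounded, with negative divergence, so this point attracts every trajectory by the Poincaré–Bendixson theorem. The cell then follows the high branch down to $f_h$.

Choose $t_s$ so that this trajectory afterwards remains in a compact subset of the basin of the high state for $|0\rangle$. Every good history then spends a uniformly bounded time outside small neighborhoods of the stable fixed points, and stays in at most two of them in succession. This gives (H1). The transients contribute $O(1/T_m)$ to $\bar Z$, which gives (H2).

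For a filtered cell, take $\Delta_p=0$ and $J=\sqrt{\kappa_p}/2$, and put $\varpi=\sqrt{\kappa_p}\,p=v^T\alpha$. Equation (3) becomes

$$\kappa_p^{-1}\dot\varpi=f-\tfrac12\varpi-\tfrac i2a,\qquad\dot a=-\tfrac i2\varpi-(i\Delta+\gamma_a/2)a+P_s(a).$$

As $\kappa_p\to\infty$, $\varpi\to2f-ia$, and $a$ obeys the equation of a direct cell with damping $1+\gamma_a$ and drive $-if$. By Tikhonov's theorem, trajectories converge to this limit on finite time intervals. Exponentially stable fixed points also persist, with attracting neighborhoods that do not shrink as $\kappa_p$ grows [22]. The construction above therefore gives (H1) and (H2) for a small fixed $\gamma_a$ and a large fixed $\kappa_p$.
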